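# Convexly orderable abelian groups in arbitrary languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner and Guingona classified the convexly orderable pure abelian groups and pure ordered groups. We characterize convex orderability for abelian groups with arbitrary additional structure. It holds exactly when the unary definable sets are uniformly Boolean combinations of arcs in a single chain of cyclically ordered subquotients. It follows that convex orderability is equivalent to VC-minimality for all expansions of ordered groups and for modules over any ring.

## 1. Introduction

A structure is *convexly orderable* [GL] if it has a linear order, not necessarily definable, in which the instances of each formula φ(x;ȳ) are unions of boundedly many convex sets. A family of sets is *directed* if any two members are nested or disjoint. A theory is *VC-minimal* if there is a set of formulas whose instances form a directed family generating the Boolean algebra of unary definable sets. Weakly o-minimal theories are VC-minimal, and VC-minimal theories are convexly orderable (see [GL, FG]).

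### Previous results

Flenner and Guingona [FG, Theorems 3.1, 5.11, 5.14] proved that convex orderability and VC-minimality coincide for pure ordered groups and for pure abelian groups. For ordered groups they mean "abelian and divisible". For abelian groups they amount to a condition on the positive primitive (pp) definable subgroups.

Guingona [G] obtained the same conclusions from the weaker hypothesis of dp-smallness. Johnson [J] proved that infinite dp-small fields are real closed or algebraically closed. These results determine the underlying algebraic structure, but they do not say which expansions are convexly orderable.

The results on expansions that I know of concern special groups. Simon and Walsberg [SW] describe the dp-minimal expansions of, among others, archimedean ordered and archimedean cyclically ordered groups. In particular, dp-minimal expansions of divisible archimedean ordered groups are weakly o-minimal. Alouf [A] has partial classification results for dp-minimal expansions of (ℤ,+).

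### New results

**Definition.** A *cyclic flag* on an abelian group G is a linearly ordered family of pairs of subgroups (Aᵢ,Bᵢ), with Aᵢ ≤ Bᵢ ≤ Aⱼ for i<j, together with a translation-invariant cyclic order on each Bᵢ/Aᵢ. Linear group orders count as cyclic orders. An *arc of level i* is a translate of the preimage in Bᵢ of a convex subset of Bᵢ/Aᵢ. The empty set and the whole quotient count as convex.

Cosets, valuation balls, intervals and circular arcs are all examples of arcs.

**Theorem 1.** An expansion of an abelian group G, in any language, is convexly orderable if and only if G has a cyclic flag such that, for each formula φ(x;ȳ), the instances of φ are Boolean combinations of boundedly many arcs.

Like the order in the definition, the flag need not be definable. Unlike that order, it is translation-invariant.

Theorem 1 follows from a quantitative statement. Fix any linear order ⊲ on G, and identify sets with their indicator functions. The *width* of f: G→ℝ is

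$$\operatorname{wd}(f)=\sup_{g\in G}\ \sup_{x_1\lhd\cdots\lhd x_M}\ \sum_{i \bmod M}|f(x_{i+1}+g)-f(x_i+g)|.$$

If all translates of X are unions of at most n convex sets, then wd(X) ≤ 2n.

**Theorem 2.** For every abelian group G and every linear order ⊲ on its underlying set, there is a cyclic flag with the following property. For all k ≥ 2, every X ⊆ G of width at most k is a symmetric difference of O(k⁴ log⁵ k) arcs. The implied constant is absolute.

We deduce extensions of both equivalences in [FG].

**Corollary 3.** For any expansion of an ordered group, the following are equivalent: it is convexly orderable; its theory is VC-minimal; its theory is weakly o-minimal.

**Corollary 4.** For a module over any ring, the following are equivalent: it is convexly orderable; its theory is VC-minimal; there is a chain of pp-definable subgroups such that every pp-definable subgroup contains a member of the chain with finite index.

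Section 3 proves a weak form of Theorem 2 for finitely generated groups and extracts a dichotomy from it. Sections 4 and 5 use the dichotomy to obtain bounds independent of the group and of the number of sets. The greedy choice in Section 3 is that of Kruskal's spanning tree algorithm. Representing a coset by its last element, in Section 4, adapts an idea of [FG, Lemma 4.2].

## 2. Preliminaries

A set *splits* S if it neither contains S nor is disjoint from it. A *mean* is a finitely additive probability measure defined on all subsets. Write 𝕋=ℝ/ℤ.

The following properties of width are immediate.

- It does not increase under pointwise limits of translates, or under averaging translates against a mean.
- Sets of finite width form a Boolean algebra.
- A finite-valued function of finite width has level sets of finite width.
- The width of an H-invariant function does not increase on passing to G/H, ordered by a set of representatives.

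We often use the coarea identity

$$|u-v|=\int_0^1|1_{u>\theta}-1_{v>\theta}|\,d\theta\qquad(u,v\in[0,1]).$$

By Świerczkowski's theorem [S], a cyclically ordered abelian group Γ embeds in the lexicographic product of 𝕋 and a linearly ordered group. We call the projection χ: Γ→𝕋 the *winding map*. Its kernel is convex and linearly ordered. A proper convex subgroup of Γ inherits an invariant linear order, so it is a convex subgroup of this kernel. In particular, the convex subgroups of Γ form a chain.

**Lemma 5.** Given cyclic flags on G indexed by λ, and an ultrafilter on the indices, there is a cyclic flag for which every pointwise ultralimit of arcs is an arc.

*Proof.* Use the ultraproduct of the index orders, and take pointwise ultralimits of the subgroups and cyclic orders. If a limit of arcs contains g, then almost all of these arcs, translated by −g, are preimages of convex sets. Convexity passes to the limit. ∎

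## 3. A dichotomy

In Sections 3 and 4, G is finitely generated and 𝒳 is a finite family of sets of finite width.

**Lemma 6.** For some cyclic flag, each X∈𝒳 is a finite symmetric difference of arcs.

*Proof.* Let d be the rank of G. Pull back a Euclidean norm from G⊗ℝ, and put F={x : |x|≤N}. By Lemma 5, it suffices to find for each large N a flag such that each X agrees on F with a symmetric difference of O(1) arcs. In this proof, constants may depend on G and 𝒳, but not on N.

Let c₀=(1_X)_{X∈𝒳}, with the ℓ¹ norm on its values. Put

$$W_0=\{x:|x|\le(10d+1)N\},\qquad \delta_0(t)=\sum_{x\in W_0}|c_0(x+t)-c_0(x)|.$$

List F as x₁⊲x₂⊲⋯ and put tᵢ=xᵢ₊₁−xᵢ, so |tᵢ|≤2N. Summing the width bound over all translations of norm at most (10d+2)N gives Σᵢδ₀(tᵢ)=O(|F|).

*The chain.* Start with H₀=0. Choose sⱼ among the tᵢ∉Hⱼ₋₁ with δ₀(sⱼ) least, and put Hⱼ=Hⱼ₋₁+ℤsⱼ. Stop when F⊆Hⱼ. The generator sⱼ gives Hⱼ/Hⱼ₋₁ its standard cyclic or linear order. This is our flag.

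Let |x|ⱼ be the distance from x to the real span of Hⱼ. Put nⱼ=[Hⱼ:Hⱼ₋₁] if this is finite, and nⱼ=⌈4N/|sⱼ|ⱼ₋₁⌉ otherwise. Then nⱼ≥2, and at most d steps are infinite.

An Hⱼ-coset contains at most nⱼ cosets of Hⱼ₋₁ that meet F. Hence it contains at most Mⱼ=n₁⋯nⱼ points of F. Since F meets at least max(2,|F|/Mⱼ₋₁) cosets of Hⱼ₋₁, at least |F|/(2Mⱼ₋₁) indices i have tᵢ∉Hⱼ₋₁. All of them satisfy δ₀(tᵢ)≥δ₀(sⱼ). As Mⱼ grows geometrically, for every u≥0 we get

$$\sum_{j:\ \delta_0(s_j)>u}\frac1{M_{j-1}}\le\frac4{|F|}\,\#\{i:\delta_0(t_i)>u\}.$$

Integrating over u gives

$$\sum_j\delta_0(s_j)/M_{j-1}=O(1).\tag{1}$$

*Averaging.* Let Wⱼ⊆G/Hⱼ be the |·|ⱼ-ball about 0 whose radius is that of Wⱼ₋₁, reduced by 10N if step j is infinite. It contains the image of F. We define cⱼ on G/Hⱼ, and define δⱼ from cⱼ and Wⱼ as above.

At a finite step, average cⱼ₋₁ over each fibre of G/Hⱼ₋₁→G/Hⱼ. Then δⱼ(t)≤δⱼ₋₁(t)/nⱼ.

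At an infinite step, choose in each fibre ℓ a point b with |b|ⱼ₋₁≤|ℓ|ⱼ+2N. Let cⱼ(ℓ) be the average of cⱼ₋₁ over the segment {b+asⱼ : 0≤a<nⱼ}. Suppose ℓ∈Wⱼ and |t|≤2N. The segment for ℓ, its translate by t, and the segment for ℓ+t all lie in Wⱼ₋₁. Each fibre meets Wⱼ₋₁ in an interval, and two averages over parts of an interval differ by at most the variation along it. Therefore

$$\delta_j(t)\le\delta_{j-1}(t)/n_j+\delta_{j-1}(s_j).$$

So the numbers vⱼ=δⱼ₋₁(sⱼ) satisfy

$$v_j\le\frac{\delta_0(s_j)}{M_{j-1}}+\sum_{i<j,\ i\text{ infinite}}2^{-(j-1-i)}v_i.$$

By (1) and induction over the at most d infinite steps, those steps have vᵢ=O(1). Summing now gives Σⱼvⱼ=O(1).

*Rounding.* Fix X, and let Yⱼ be the set where the X-coordinate of cⱼ exceeds θ∈(0,1). By coarea, for some θ there are only O(1) pairs (j,x) with x∈Wⱼ₋₁ and Yⱼ₋₁(x)≠Yⱼ₋₁(x+sⱼ).

Suppose a fibre ℓ∈Wⱼ contains exactly h such points x. Then on ℓ∩Wⱼ₋₁ the function Yⱼ₋₁ differs from the constant Yⱼ(ℓ) on at most h arcs. This includes h=0, because cⱼ(ℓ) is an average of values of cⱼ₋₁ on that set. Finally, Y₀=X and the last Yⱼ is constant on F. Telescoping proves the lemma. ∎

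**Lemma 7.** If G≠0, at least one of the following holds.

(a) For some s≠0, the set X△(X+s) is finite for every X∈𝒳.

(b) Some subgroup B embeds densely in ℝ or 𝕋 in such a way that each X∈𝒳 splits only finitely many B-cosets, and is a finite union of convex sets on each of them.

*Proof.* Apply Lemma 6. Discard the arcs from pairs (0,0), which changes each X by a finite set. If no arcs remain, (a) holds. Otherwise let (A,B′) be the lowest pair still used. If A≠0, any nonzero s∈A gives (a).

Suppose A=0. If the winding map of B′ is injective, put B=B′. Otherwise let B be the least nonzero convex subgroup of its kernel. This exists by finite generation, and it embeds in ℝ by Hölder's theorem. Each arc splits at most two B-cosets and meets each in at most two convex sets. If the image of B is dense, (b) holds. If it is discrete, the successor of 0 in B gives (a). ∎

## 4. A chain with uniform bounds

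Fix integers k_X≥max(2,wd(X)) for X∈𝒳. For k≥2, let m be the least positive integer with 2ᵐ>3km+1, and put

$$\Lambda=m2^{m+1}+1,\qquad \eta=\frac1{2k^2(m+1)^2},\qquad r=\lceil\log_2(64/\eta)\rceil.$$

When discussing X, we take k=k_X and often omit the subscript X.

### 4.1 An invariant random sequence

Let Ω be the closure of the set of translates of ⊲ in the compact space of linear orders on G. By the Markov–Kakutani theorem, Ω has a G-invariant Borel probability measure ν. By the same theorem, there is a G-invariant mean 𝔪 on the set of finite subsets F⊆G such that 𝔪{F : g∈F}=1 for every g.

For a bounded function Φ of finite sequences, put

$$\mathbb E\Phi=\int\!\!\int\Phi(F\text{ listed in the order }\omega)\,d\nu(\omega)\,d\mathfrak m(F).$$

This expectation and the associated probability ℙ are G-invariant and finitely additive.

The *edges* of a sequence x₁,…,x_M are the pairs (xᵢ,xᵢ₊₁), with indices modulo M. A set *cuts* an edge if it contains exactly one endpoint. For Y of finite width, let V(Y)≤wd(Y) be the expected number of edges it cuts. Then V(Y)≥2 unless Y is ∅ or G.

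The inner integral defining V(Y) increases with F, so V(Y) is its supremum over F. Hence **V is lower semicontinuous under pointwise limits.**

For disjoint Y and Y′, one of which has finite width, let e(Y,Y′) be the expected number of edges between them, in either direction. If both have finite width, then

$$2e(Y,Y')=V(Y)+V(Y')-V(Y\cup Y').\tag{2}$$

### 4.2 Stages and steps

We construct 0=H₀<H₁<⋯<Hₙ=G. The construction terminates because G is Noetherian.

At the stage H=Hⱼ we also have a homomorphism ρ: G→ℝ, with either ρ=0 or ρ(H)≠0. Put G⁺={ρ≥0} and G⁻={ρ<0}. If ρ≠0, each strip {|ρ|≤u} has infinitely many disjoint H-translates. So for every finite H-invariant finitely additive measure, translation changes G^± only by null sets. We use this without further comment.

We maintain two properties for every X∈𝒳.

**(I1)** X splits only finitely many H-cosets.

**(I2)** For each coset g∈G/H and sign σ, all H-invariant means on g concentrated on G^σ give X the same mass, denoted f^σ(g).

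If ρ=0, we set f⁻=f⁺. Otherwise such means exist for both signs, as limits of uniform measures on Følner sets moved far into G^σ. Thus f^σ is an average of translates of X, and wd(f^σ)≤k. It agrees with X on unsplit cosets. Put

$$D=\sum_{g\in G/H}|f^+(g)-f^-(g)|.$$

Initially ρ=0, f^±=X and D=0.

A *step* consists of a subgroup H′>H and an embedding χ of H′/H in ℝ (a *linear* step) or in 𝕋 (a *circular* step). For a function h on G/H, let Var(h) be its total variation along the resulting linear or cyclic orders, summed over all H′-cosets. Define Var(f⁻,f⁺) in the same way, after replacing each g by two consecutive points with values f⁻(g) and f⁺(g), in that order.

Each step will have finite *prices* a(X) and will be of one of two kinds.

- *Plain:* for some sign σ, Var(f^σ)≤a(X) for all X.
- *Merging:* Var(f⁻,f⁺)≤D+a(X) for all X.

In either case some Var(f^σ) is finite. So X splits only finitely many H′-cosets. On each of them it is a finite union of χ-convex sets, apart from finitely many H-cosets. This gives (I1) for H′. We obtain (I2), with new functions f′^±, as follows.

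- If H′/H is finite, keep ρ. Then f′^σ is the average of f^σ over each fibre, so D′≤D/2.
- If the step is linear, take for the new ρ any extension of χ to G. Then f′^±∈{0,1} are the eventual values of X at the two ends of the coset.
- If the step is circular and infinite, put ρ=0. An invariant mean gives each interval of 𝕋 its length, so (I2) holds, and D′=0.

We will also ensure the following.

**(I3)** Immediately after a step of infinite index, f′^σ takes a value outside {0,1} on at most k cosets.

This needs checking only for infinite circular steps.

**Proposition 8.** The steps can be chosen so that Σⱼaⱼ(X)=O(k_X⁴ log⁵ k_X) for every X∈𝒳, with an absolute constant.

### 4.3 Proof of Proposition 8

We bound prices by two quantities defined from the finished chain. Neither the choice of a step nor the finiteness of its prices depends on later steps.

For a term x of the random sequence, let lev(x) be the largest i≤n such that x is the last term in its Hᵢ-coset. Define:

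- Qⱼ(X), the expected number of edges (x,y) cut by X with j≤lev(x)<j+r;
- Q′ⱼ(X), the expected number of edges (x,y) cut by X with y−x∈Hⱼ₊₁∖Hⱼ.

Each edge is counted in at most r of the Qⱼ and in at most one of the Q′ⱼ. Hence

$$\sum_jQ_j(X)\le rk,\qquad\sum_jQ'_j(X)\le k.\tag{3}$$

Fix the stage H=Hⱼ≠G, and let x be the last term of the sequence that lies in H. By invariance, the last term in Hᵢ (for i≥j) is equally likely to lie in each H-coset of Hᵢ. Thus

$$\mathbb P(\operatorname{lev}(x)\ge i)\le 1/[H_i:H]\le2^{-(i-j)},\tag{4}$$

and the probability is 0 if i>n.

Unless x is the last term of the whole sequence, its successor y lies outside H. We then call (x,y) the *exit edge* of H. For an event E on which the exit edge exists, put

$$\operatorname{cut}_X(E)=\sum_g\mathbb E\big[1_E\,|X(x+g)-X(y+g)|\big],$$

where g runs over representatives of G/H. Distinct cosets have distinct exit edges, so invariance gives

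$$\operatorname{cut}_X(E)\le k,\qquad\text{and}\qquad \operatorname{cut}_X(E)\le Q_j(X)\ \text{ if }\operatorname{lev}(x)<j+r\text{ on }E.\tag{5}$$

Let R≤H be the subgroup reached by the most recent step of infinite index, or R=0 if there was none. Then H/R is finite. Let φ^± be the functions f^± of the stage R, so that the present f^± are their averages over H/R.

The exit edge has *type* (σ,τ,s), where s∈(G/R)∖(H/R), if x∈G^σ, y∈G^τ and y−x∈s. These events are H-invariant up to null sets. Let p be the sum of their probabilities.

#### Case 1: p≥1/4

Choose σ and τ such that the types (σ,τ,s) have total probability at least 1/16. Normalize their probabilities to a countably additive distribution w on the elements s. Put

$$b_X(s)=\sum_{g\in G/R}|\varphi^\sigma(g)-\varphi^\tau(g+s)|.$$

Let E be an H-invariant event, up to null sets, on which the type is (σ,τ,s). Splitting E according to x+R gives [H:R] equally likely R-invariant events. Applying (I2) for the stage R to the laws of x+g and y+g on each of them gives

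$$\operatorname{cut}_X(E)\ge\mathbb P(E)\,b_X(s)/[H:R].\tag{6}$$

In particular, b_X(s) is finite whenever w(s)>0. Let q_X be the least q≥0 with w(b_X>q)≤η. Then w(b_X≥q_X)≥η.

**Claim.** Some s with w(s)>0 satisfies b_X(s)≤Λq_X for every X.

*Proof.* Let S_k be the set of s in the support of w for which this fails for some X with k_X=k. Since Σ_{k≥2}k⁻²<1, it suffices to show that w(S_k)≤k⁻².

Suppose not. Fix a witness X for each element of S_k. Draw s₀,…,s_m independently from w conditioned on S_k, and let Xᵢ be the witness for sᵢ. For l≠i, the inequality b_{Xᵢ}(s_l)≤q_{Xᵢ} fails with probability at most ηk². So there is a choice for which all these inequalities hold.

For 1≤i≤m, put tᵢ=sᵢ−s₀ and let hᵢ be the function φ^τ for Xᵢ. Write ∇ₜh=h(·+t)−h. The triangle inequality gives

$$\|\nabla_{t_i}h_i\|_1>(\Lambda-1)q_{X_i},\qquad\|\nabla_{t_l}h_i\|_1\le2q_{X_i}\quad(l\ne i).$$

By coarea, some level set Yᵢ of hᵢ satisfies

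$$\|\nabla_{t_i}Y_i\|_1>2^m\sum_{l\ne i}\|\nabla_{t_l}Y_i\|_1 .$$

Hence there is a point zᵢ where ∇_{tᵢ}Yᵢ is nonzero, and such that ∇_{t_l}Yᵢ(zᵢ+v)=0 for all l≠i and all subset sums v of t₁,…,t_m. It follows that, on {0,1}ᵐ, the function ε↦Yᵢ(zᵢ+Σε_l t_l) is either εᵢ or 1−εᵢ. So the m sets Yᵢ−zᵢ realize all 2ᵐ membership patterns.

Now order G/R by representatives. Every translate of hᵢ has variation at most k, and by (I3) it is {0,1}-valued outside k points. Thus Yᵢ−zᵢ changes value at most 3k times. The m sets therefore realize at most 3km+1<2ᵐ patterns, a contradiction. ∎

Take s from the Claim and put H′=H+ℤs, with the standard order on H′/H given by s. Averaging gives

$$\sum_{g\in G/H}|f^\sigma(g)-f^\tau(g+s)|\le a(X):=\Lambda q_X/[H:R].$$

If σ=τ, this is a plain step. If (σ,τ)=(+,−), it is a merging step. If (σ,τ)=(−,+), it is a merging step for the generator −s.

Finitely many types with b_X≥q_X have total probability at least η/32. By (4), imposing lev(x)<j+r leaves probability at least η/64. Then (5) and (6) give

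$$a(X)\le(64\Lambda/\eta)\,Q_j(X).\tag{7}$$

In the remaining cases p<1/4. We apply Lemma 7 in G/H to the sets {f⁺>1/2}. They have finite width, and they agree with the corresponding X outside finitely many cosets.

#### Case 2: p<1/4 and alternative (a) holds

Take s from (a) and put H′=H+ℤs, with the standard order. Choose a finite S⊆G/H such that, for g∉S, every X is constant on the union of the cosets g and g+s.

By (4), lev(x)=j has probability at least 1/2. The event that the exit edge exists and y+H∈S−S is a finite union of types, so it has probability less than 1/4. Thus, for some σ, the event

$$E=\{\operatorname{lev}(x)=j,\ x\in G^\sigma,\ y+H\notin S-S\}$$

has probability at least 1/8. It is H-invariant up to null sets.

On E we have X(y+g)=X(y+g+s) whenever g+H∈S. For these g, (I2) gives

$$\mathbb P(E)\,|f^\sigma(g)-f^\sigma(g+s)|\le\sum_{u\in\{g,\,g+s\}}\mathbb E\big[1_E|X(x+u)-X(y+u)|\big].$$

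For all other g the left side vanishes. Summing over G/H shows that the step is plain, with

$$a(X)\le16\,Q_j(X).\tag{8}$$

#### Case 3: p<1/4 and alternative (a) fails

Now (b) gives B≤G/H and a dense embedding ι: B→𝕂, where 𝕂 is ℝ or 𝕋. Form

$$L'=\big((G/H)\oplus\mathbb K\big)\big/\{(b,-\iota b):b\in B\},$$

with 𝕂 as an open subgroup. Each X determines a right-continuous {0,1}-valued step function X̃ on L′. It has finitely many jumps and agrees with X outside finitely many H-cosets.

Since (a) fails, some X̃ has a jump. The group of common periods of the X̃ acts freely on the jumps, so it is finite. It meets G/H trivially, again because (a) fails. Let L be the quotient of L′ by this group. Then G/H embeds densely in L, the identity component L⁰ is ℝ or 𝕋, and the X̃ have no nonzero common period on L.

Let H′ be the preimage of L⁰ in G, with χ the induced embedding. We regard subsets of L as subsets of G by taking preimages.

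*Short intervals have finite width.* Every L-translate of X̃ is a pointwise limit of translates of f⁺, so it has width at most k. For small ε,

$$\{z:\tilde X(z)\ne\tilde X(z+\varepsilon)\text{ for some }X\}=\bigcup_{c\text{ a jump}}[c-\varepsilon,c).$$

Given distinct jumps c and c′, some translate of some X̃ separates them, since c−c′ is not a common period. After a small further shift, that translate is also constant near both points. Intersecting with such sets or their complements isolates a single interval [c−ε,c).

So all short intervals [u,v) have finite width. By symmetry the same holds for (u,v], and hence for (u,v).

*Every cut is crossed.* For a short half-open interval I and z∈L, each of I and I+z is a pointwise limit of G-translates of the other. Lower semicontinuity gives V(I+z)=V(I). By (2), the number

$$\kappa(\varepsilon)=e\big([c-\varepsilon,c),[c,c+\varepsilon)\big)$$

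is therefore independent of c∈L.

Partition I=[0,ε) into N half-open intervals. An edge cut by one of them is either cut by I, or joins it to the part of I on its left or on its right. Hence 2N≤V(I)+2Nκ(ε). Letting N→∞ gives

$$\kappa(\varepsilon)\ge1.\tag{9}$$

The same holds with the opposite endpoint convention. In particular, X̃ has at most V(X̃)≤k jumps. This proves (I3).

*Edges at H.* For each small ε, the exit edge of H ends in (−ε,ε)∖{0} with probability 1. Indeed, it exists with probability 1 by (4). If it ended outside (−ε,ε) with positive probability, the exit edges of the infinitely many H-cosets in (−ε/2,ε/2) would make V of that interval infinite.

Say that a sign σ is *attached on the right* if e(H∩G^σ,(0,ε))≥1/4 for all small ε. Define attachment on the left similarly. These quantities are monotone in ε, so some sign is attached on some side.

The set function S↦e(S,(0,ε)) on H is finite, additive and H-invariant. So if σ is attached on the right, (I2) gives the following for each c∈G/H and small ε. The expected number of edges cut by X between the coset c and (c,c+ε) is at least ¼|f^σ(c)−X̃(c+)|. The same holds on the left.

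Choose ε so that the ε-neighbourhoods of the jumps, and of the cosets on which X≠X̃, are disjoint. All edges we count lie within these neighbourhoods and contribute to Q′ⱼ(X). By (9), each jump outside G/H contributes at least 1. Put γ=lim_{ε→0}e((−ε,0),(0,ε)).

- Suppose γ≥1/2. Then each jump in G/H contributes at least 1/2. Take an attached sign σ, say on the right. The variation of f^σ at c∈G/H is at most |X̃(c+)−X̃(c−)|+2|f^σ(c)−X̃(c+)|. Thus Var(f^σ)≤8Q′ⱼ(X), and the step is plain.

- Suppose γ<1/2. By (9) and its mirror image, some σ is attached on the left and some τ on the right. So the number of jumps outside G/H, plus
$$\sum_{c\in G/H}\big(|\tilde X(c-)-f^\sigma(c)|+|f^\tau(c)-\tilde X(c+)|\big),$$
is at most 4Q′ⱼ(X). If σ=τ, the step is plain. If σ≠τ, it is merging, after replacing χ by −χ if necessary.

In both subcases

$$a(X)\le8\,Q'_j(X).\tag{10}$$

Combining (3), (7), (8) and (10), and using m,r=O(log k) and 2ᵐ=O(k log k), we obtain

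$$\sum_ja_j(X)\le(64\Lambda/\eta)\,rk+8k=O(k^4\log^5k).$$

This proves Proposition 8. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* First let G be finitely generated and 𝒳 finite, and take the chain from Section 4.

*The flag.* Define Aⱼ≤Hⱼ and a linear order on Hⱼ/Aⱼ, starting with A₀=0.

- After a circular step, put Aⱼ₊₁=Hⱼ₊₁.
- After a plain linear step, put Aⱼ₊₁=Hⱼ, with the order given by χ.
- After a merging linear step, put Aⱼ₊₁=Aⱼ. Order Hⱼ₊₁/Aⱼ lexicographically, first by χ and then by the order on Hⱼ/Aⱼ.

The flag consists of the pairs (Hⱼ,Hⱼ₊₁) for circular steps, together with those pairs (Aⱼ,Hⱼ) that are not extended by a merging linear step. It does not depend on X. Convex subsets of every Hⱼ/Aⱼ give arcs, since they remain convex under lexicographic extension.

*Counting arcs.* Fix X and θ∈(0,1), and put Yⱼ^σ={fⱼ^σ>θ}. Call Z⊆G *j-adapted* if each Hⱼ-coset g divides into an initial and a final segment of Aⱼ-cosets, possibly empty, on which Z has the values Yⱼ⁻(g) and Yⱼ⁺(g) respectively. The set X is 0-adapted.

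We turn a j-adapted set Z into a (j+1)-adapted set by taking symmetric differences with arcs. Let Nⱼ be the number of arcs used, integrated over θ. We show that

$$N_j+4D_{j+1}\le4D_j+4a_j.\tag{11}$$

Replacing Z by Yⱼ^σ uses at most one arc for each coset where Yⱼ⁻≠Yⱼ⁺. By coarea, this costs at most Dⱼ.

*Circular step.* Choose σ with Var(fⱼ^σ)≤Dⱼ+aⱼ. Replace Z by Yⱼ^σ, and then by the adapted set Yⱼ₊₁^σ. On an Hⱼ₊₁-coset where Yⱼ^σ is constant, the last two sets agree. On one where it changes b times, they differ by at most b arcs. Hence Nⱼ≤2Dⱼ+aⱼ. Since Dⱼ₊₁≤Dⱼ/2, (11) follows.

*Merging linear step.* On an Hⱼ₊₁-coset, Z changes value at most as often as the doubled function (Yⱼ⁻,Yⱼ⁺), and its two end values are Yⱼ₊₁^±. Suppose it changes b times. If the end values agree, b/2 arcs make it constant. If they differ, (b−1)/2 arcs leave a single change. In both cases the end values are preserved, so the result is adapted. By coarea,

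$$N_j+D_{j+1}\le\operatorname{Var}(f_j^-,f_j^+)\le D_j+a_j,$$

which gives (11).

*Plain linear step.* Replace Z by Yⱼ^σ and then proceed as in the merging case. If this second operation costs N′, then N′+Dⱼ₊₁≤aⱼ and Nⱼ≤Dⱼ+N′. This gives (11).

An n-adapted set is itself an arc, and D₀=0. Summing (11) shows that, for some θ, we have expressed X as a symmetric difference of at most 1+4Σⱼaⱼ(X) arcs. Proposition 8 gives the required bound.

*General G.* Consider all pairs (G₀,𝒳), where G₀≤G is finitely generated and 𝒳 is a finite family of subsets of G of finite width. Restriction to G₀ does not increase width, so each pair yields a flag with the bound just proved. Take an ultrafilter on these pairs that contains every upper cone, and apply Lemma 5. The bound for X depends only on its width, so it passes to the limit. ∎

*Proof of Theorem 1.* Suppose ⊲ is a convex ordering. Applying the definition to φ(x+z;ȳ) shows that the instances of φ have bounded width. Theorem 2 then gives the flag.

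Conversely, suppose a flag is given. In each Bᵢ-coset, cut the cyclic order on the Aᵢ-cosets to obtain a linear order. The nonempty initial segments of all these orders form a directed family of subsets of G. Indeed, a segment of level i lies inside a single Aⱼ-coset for every j>i.

By [FG, Proposition 2.4], every directed family consists of convex sets for some linear order. Each arc is a Boolean combination of at most three of our segments. So this order is a convex ordering of the structure. ∎

## 6. Proofs of the corollaries

Given a flag, let 𝒞 be the chain consisting of 0, G, and the preimages of all convex subgroups of the groups Bᵢ/Aᵢ. An arc splits at most two cosets of any member of 𝒞.

*Proof of Corollary 3.* We need only show that a convexly orderable expansion of (G,<) has a weakly o-minimal theory. By [FG, Theorem 3.1] applied to the reduct, G is abelian and divisible. Take a flag from Theorem 1, and write P={x : x>0} as a Boolean combination of n arcs.

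First, every K∈𝒞 is <-convex. If K≠0, then P splits every K-coset in the convex hull of K. So K has finite index in its hull. The hull is divisible, and therefore equals K.

Now fix a nonzero Γ=Bᵢ/Aᵢ. It is divisible and linearly ordered by <. Its positive cone P_Γ changes value at most 2n times in the cyclic order. This is because arcs of higher level are constant on Bᵢ, and each arc of lower level affects at most one Aᵢ-coset.

The image of the winding map χ is divisible, so it is trivial or dense. Suppose it is dense. Then P_Γ or −P_Γ contains χ⁻¹(U) for some nonempty open interval U. This set generates Γ as a semigroup, which is impossible. Hence the cyclic order comes from a linear group order ≺.

For x≻0, the <-sign of x depends only on its ≺-archimedean class. Otherwise the multiples of two equivalent elements would produce infinitely many changes of P_Γ. So there are ≺-convex subgroups

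$$0=K_0<\cdots<K_t=\Gamma,\qquad t\le2n+1,$$

such that on each K_l∖K_{l−1} the two signs always agree or always disagree. These subgroups are <-convex by the second paragraph.

By induction on l, a ≺-initial segment of K_l is a union of at most l sets that are convex for <. Thus all arcs are unions of boundedly many <-convex sets. The same then holds for the instances of each formula. Such a bound is first-order, so the theory is weakly o-minimal. ∎

*Proof of Corollary 4.* Suppose the chain exists. Inclusions and finite indices between pp-definable subgroups are part of the theory. By Baur–Monk quantifier elimination [P], in every model each unary definable set is a Boolean combination of cosets of pp-definable subgroups. So the cosets of members of the chain form a directed generating family, as in [FG, Lemma 5.4]. The theory is therefore VC-minimal, and hence convexly orderable.

Conversely, suppose the module G is convexly orderable, and take a flag from Theorem 1. We claim that every definable subgroup K≠G contains a member of 𝒞 with finite index.

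Express K using arcs from finitely many pairs, and list them as

$$0\le A_1\le B_1\le\cdots\le A_t\le B_t\le G.$$

Let C be the last term contained in K, and C′ the next term. Then K splits every C′-coset it meets, so [K:K∩C′] is finite. Consider the proper subgroup Δ=(K∩C′)/C of C′/C.

If (C,C′) is not one of the listed pairs, each arc used either lies in one C-coset or is C′-invariant. Then Δ is finite or cofinite, and being a proper subgroup, it is finite.

If (C,C′) is a listed pair, Δ is a finite union of convex sets. Translations by Δ permute its convex components. So the component of 0 is a convex subgroup of finite index in Δ. This proves the claim.

For each C∈𝒞 that has finite index in some pp-definable subgroup, let Ĉ be the intersection of all pp-definable subgroups containing C. By the finite index assumption this is a finite intersection, so Ĉ is pp-definable. The map C↦Ĉ preserves inclusion, so the groups Ĉ form a chain. By the claim, every pp-definable subgroup contains one of them with finite index. ∎
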